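# Optimal device-independent randomness generation without calibration data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The randomness certified in a Bell experiment depends on the Bell expression used as a certificate, and a good choice depends on the unknown behaviour of the devices. Bourdoncle *et al.* proposed sacrificing part of the data to make this choice, and supported their method by simulations, against classical side information. We show that nothing needs to be sacrificed and that the choice can be made optimally. Our protocol fits the certificate to the data that it certifies, and is sound against quantum side information and devices with memory. We then prove a converse for all protocols. For every quantum behaviour with positive probabilities and positive entropy, our finite-size correction is within a factor $1+o(1)$ of that of the best protocol designed for this behaviour, provided that the number of rounds $n$ and the error $\epsilon$ satisfy $\ln\ln n\ll\ln(1/\epsilon)\ll n$. Lastly, we show that the optimal correction need not scale as $\sqrt n$. It carries an extra logarithm at the Tsirelson point, where we find its leading constant, and it is at least of order $n^{3/4}$ for a simple behaviour with one lossy measurement.

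## I. Introduction

Cryptography needs bits that no adversary can predict. A Bell experiment provides them without a model of the devices, because non-local correlations cannot be reproduced with predetermined outputs [1]. To turn a finite record into a guarantee, one evaluates a Bell expression on it and applies a statistical bound. The best expression is determined by the behaviour of the devices [2], which the user does not know.

One remedy is to estimate several expressions at once [3]. Another, due to Bourdoncle *et al.* [4], is to discard some rounds, regularise their frequencies and derive an expression from the result. That method assumes classical side information, comes with no performance guarantee, and failed on one of the fifty behaviours on which it was tested.

Stronger tools are now available. Probability estimation [5, 6] and entropy accumulation [7, 8] reach the von Neumann rate, also against quantum side information. Their Rényi versions [9, 10] give the best finite-size bounds that we know of, and variable-length protocols relax the need for a preset threshold [11]. These methods still commit in advance to a Rényi order, and to either a certificate or an acceptance set. A certificate may be updated for future rounds, but not re-optimised on past ones [6]. A union bound over all frequency tables lifts this restriction, but adds a multiple of $\ln n$ to $\ln(1/\epsilon)$. Moreover, these results are achievability bounds. Second-order converses exist for a known i.i.d. state [12], but to our knowledge not for a Bell experiment with quantum side information.

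Here we address both the choice of certificate and its optimality. Write $L=\ln(1/\epsilon)$.

1. The certificate and the Rényi order can be chosen after the experiment, at the price of adding $O(\ln L+\ln\ln n)$ to $L$ (Theorem 1).
2. The resulting protocol matches the best protocol tailored to the behaviour, including the leading finite-size term, for which we give a single-round formula (Theorem 2).
3. This term is of order $\sqrt{nL}$ inside the quantum set, but can be polynomially larger on its boundary (Theorem 3).

Section II sets up the model and recalls the tools that we use. Section III contains the results, and Section IV lists open questions. The longer proofs are in the appendices.

## II. Bounds on the extractable randomness

### A. Preliminaries

Logarithms are natural, so a string of $m$ bits has length $m\ln2$. Hilbert spaces have finite but unbounded dimension.

*Strategies* – In each round, a pair of inputs $z$ is drawn from a fixed distribution $\pi$, and the two devices return a pair of outputs $c\in\mathcal C$. Alphabets are finite, and we drop input pairs with $\pi(z)=0$. We write $w=(c,z)$, and $d$ for the number of values of $w$.

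A strategy $\nu$ consists of a state shared by the devices and an adversary $E$, and of local measurements. Output $c$ on input $z$ leaves $E$ in a subnormalised state $\rho_w$, with $\sum_c\rho_{(c,z)}=\rho_E$. The strategy has entropy $H_\nu=H(C|ZE)$ and behaviour $p_\nu(w)=\pi(z)\operatorname{Tr}\rho_w$. Such behaviours are called quantum.

*Attacks* – In an $n$-round attack, the adversary prepares any state and keeps $E$. The devices have memory and may communicate with each other between rounds. They learn each input only in its own round, and send nothing to the adversary. The inputs become public.

*Protocols* – A protocol maps the record $w^n$ and an independent public seed to a possibly empty string, whose length is public. It is $\epsilon$-sound if, for every attack, replacing this string by a fresh uniform one of the same length changes its joint state with $E$ and all public data by at most $\epsilon$ in trace distance.

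Fix $\delta\in(0,1)$. The yield of a protocol on $p$ is the largest length that it reaches with probability at least $1-\delta$ when the rounds are i.i.d. with law $p$. Our benchmark $\ell^*(p)$ is the largest yield of any $\epsilon$-sound protocol, including those designed for $p$.

The letter $K$ denotes constants that depend only on the alphabets, $\pi$ and $\delta$, and may change from line to line. Constants $K_p$ may also depend on $p$.

*Surprisal* – Diagonalise $\rho_w=\sum_i t_i|u_i\rangle\langle u_i|$ and $\rho_E=\sum_j\sigma_j|v_j\rangle\langle v_j|$. Following Nussbaum and Szkoła [13], draw $(w,i,j)$ with probability $\pi(z)\,t_i|\langle u_i|v_j\rangle|^2$, and set $s=\ln(\sigma_j/t_i)$. We call $N_\nu$ the law of $(w,s)$. Then $\mathbb E_\nu s=H_\nu$. For $\lambda\ge1$, we define

$$a_{\nu,\lambda}(w)=\mathbb E_\nu\big[e^{-s/\lambda};w\big]=\pi(z)\operatorname{Tr}\big[\rho_w^{1+1/\lambda}\rho_E^{-1/\lambda}\big],$$

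where $\mathbb E[X;w]$ is the expectation restricted to the value $w$.

### B. The finite-size rate

Let $D(q\|a)=\sum q\ln(q/a)$, also for subnormalised $a$. The von Neumann rate of a quantum behaviour is

$$h(p)=\lim_{\kappa\downarrow0}h_\kappa(p),\qquad h_\kappa(p)=\inf\{H_\nu: D(p\|p_\nu)\le\kappa\}.$$

With finite data, the surprisal fluctuates as well as the frequencies. We thus define

$$G(p,\kappa)=\inf\{\mathbb E_\mu s: D(\mu\|N_\nu)\le\kappa\},\qquad \varphi_p(\kappa)=h(p)-G(p,\kappa),\tag{1}$$

where the infimum is over strategies $\nu$ and laws $\mu$ of $(w,s)$ whose $w$-marginal is $p$. For any distribution $q$, signalling or not, we also define

$$\Gamma_\lambda(q)=\lambda\inf_\nu D(q\|a_{\nu,\lambda}).\tag{2}$$

This is a Petz–Rényi version of the single-round quantities in [6, 9].

**Lemma 1.** Let $\lambda\ge1$.

(a) The laws $N_\nu$ form a convex set. They satisfy $\mathbb E_\nu[s|w]\ge0$, $\mathbb E_\nu e^{|s|}\le1+|\mathcal C|$ and $p_\nu^{1+1/\lambda}\le a_{\nu,\lambda}\le p_\nu$.

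(b) Let $\mu$ have marginal $q$ and $D(\mu\|N_\nu)<\infty$. With $\mu^\sharp=(q/a_{\nu,\lambda})e^{-s/\lambda}N_\nu$,

$$\mathbb E_\mu s+\lambda D(\mu\|N_\nu)=\lambda D(q\|a_{\nu,\lambda})+\lambda D(\mu\|\mu^\sharp).\tag{3}$$

Hence $\Gamma_\lambda(q)$ is the infimum of the left-hand side over $\mu$ and $\nu$, and is non-decreasing in $\lambda$.

(c) $G$ is jointly convex, and $|G(p,\kappa)-h_\kappa(p)|\le K\sqrt\kappa$ for $\kappa\le1$. The function $\varphi_p$ is concave and non-decreasing, with $\varphi_p(0^+)=0$ and $\varphi_p(\kappa)\le\ln|\mathcal C|+\kappa$.

The proof is in Appendix A.

### C. Bounding the $n$ round error

Fix an attack. Let $\sigma$ be the state of $E$, and $\rho_{w^i}$ its subnormalised state for outputs $c^i$ given inputs $z^i$. For $\beta\in(0,1]$, put $\alpha=1+\beta$, $\gamma=\beta/2\alpha$ and

$$Q(w^i)=\operatorname{Tr}\big[(\sigma^{-\gamma}\rho_{w^i}\sigma^{-\gamma})^\alpha\big].$$

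We use Dupuis's hashing theorem [14] in the following form. Fix $z^n$, restrict the state to a set $\Omega$ of output strings, and hash these strings to $m$ bits with a random binary matrix. The trace distance to the corresponding ideal state is then at most

$$\Big(2^{m\beta}\sum_{c^n\in\Omega}Q(w^n)\Big)^{1/\alpha}.\tag{4}$$

The theorem is stated for normalised states, but both sides are homogeneous.

The next lemma is the chaining step of [6, 7], written so as to keep track of the strategies that it produces.

**Lemma 2.** There are strategies $\nu_i$, each depending only on $w^{i-1}$, such that $\pi(z^n)Q(w^n)\le\prod_i a_{\nu_i,1/\beta}(w_i)$.

*Proof.* The empty record has $Q=1$. Fix $w^{i-1}$ with $Q(w^{i-1})>0$. Let $\tau=\sigma^{-\gamma}\rho_{w^{i-1}}\sigma^{-\gamma}$, and define $\tau_w$ likewise from $\rho_{w^{i-1}w}$.

Apply the operator $\tau^{\beta/2}\sigma^{-\gamma}/\sqrt{\operatorname{Tr}\tau^\alpha}$ to $E$ just before round $i$. Together with the measurements of that round, this gives a normalised strategy $\nu_i$. Its operators are $\omega_w=\tau^{\beta/2}\tau_w\tau^{\beta/2}/\operatorname{Tr}\tau^\alpha$ and $\omega_E=\tau^\alpha/\operatorname{Tr}\tau^\alpha$. Therefore

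$$\frac{Q(w^{i-1}w)}{Q(w^{i-1})}=\operatorname{Tr}\big[(\omega_E^{-\gamma}\omega_w\omega_E^{-\gamma})^\alpha\big]\le\operatorname{Tr}\big[\omega_w^\alpha\omega_E^{-\beta}\big],$$

by the Araki–Lieb–Thirring inequality [15]. Multiplying over the rounds proves the claim. After a record with $Q=0$, any strategy will do. ∎

## III. Results

We first describe the protocol, then compare it with all other protocols, and finally evaluate the correction for specific behaviours.

### A. Fitting the Bell expression to the data

Let $L\ge1$, and set

$$\lambda_0=2+\sqrt n\,L^{-3/4},\qquad\lambda_k=\lambda_0(1+1/L)^k,$$

$$T(q)=2d\ln(40dL)+2\sum_{w:\,q(w)>0}\ln\big(2-\ln q(w)\big).$$

The protocol is as follows.

(i) Run all $n$ rounds and compute the frequencies $q$ of $w$.

(ii) For each integer $0\le k\le\lceil2L\ln(nd)\rceil$, compute

$$\ell_k=n\Gamma_{\lambda_k}(q)-(\lambda_{k+1}+1)\big[L+T(q)+2\ln(k+2)\big]-\ln(nd).\tag{5}$$

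(iii) Let $m$ be the largest integer with $m\ln2\le\min\{\max_k\ell_k,\ n\ln|\mathcal C|\}$.

(iv) If $m\ge1$, hash all the outputs to $m$ bits with a public random binary matrix. Otherwise return the empty string.

**Theorem 1.** This protocol is $\epsilon$-sound for every $n$ and every $\epsilon\le1/e$.

The proof is in Appendix B.

Step (ii) is a regularisation. It projects $q$, by maximum likelihood, onto the closure of $\{a_{\nu,\lambda}\}_\nu$. As $\lambda\to\infty$, this set tends to the quantum set, whose relaxations are the target in [4]. If $a^*$ is the projection, then $\Gamma_\lambda(q)$ is the observed value of the Bell expression with coefficients $\lambda\ln(q/a^*)$. Likelihood ratios of this kind were used in [16] to test local realism.

Here the expression is evaluated on the data that produced it, and $T(q)+2\ln(k+2)=O(\ln L+\ln\ln n)$ pays for this. Only the total counts are needed to compute the output length, whereas the method of [4] needs a split record.

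Soundness is preserved if $\Gamma_\lambda$ is replaced by any lower bound, for instance from semidefinite relaxations of Petz–Rényi entropies [17]. The optimality result below assumes that $\Gamma_\lambda$ is evaluated to within $O(n^{-1/2})$.

### B. Optimality

Let $\ell_{\rm U}(p)$ be the yield of our protocol, and define

$$\Delta=n\,\varphi_p(L/n).$$

**Theorem 2.** There is a constant $K$ such that, for every quantum behaviour $p$ and all $K\le L\le n$, both $\ell=\ell_{\rm U}(p)$ and $\ell=\ell^*(p)$ satisfy

$$\big|\,nh(p)-\Delta-\ell\,\big|\le K\eta\big(\Delta+\sqrt{nL}\big)+KL,\qquad\eta=L^{-1/4}+\frac{\ln\ln n}{L}.\tag{6}$$

The upper bound on $\ell$ holds with $\eta=L^{-1/4}$. If $p$ is in the relative interior of the quantum set, so does the lower bound, with $K_p$ in place of $K$.

The proof is in Appendix C. The constant in (6) is uniform in $p$, so the theorem also covers almost local behaviours near the quantum boundary, where the method of [4] failed.

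By Theorem 3(a) below, $\Delta$ is at least of order $\sqrt{nL}$ when $p$ has no zero entry and $h(p)>0$. We thus obtain our main conclusion.

**Corollary.** Let $p$ be a quantum behaviour with no zero entry and $h(p)>0$. If $n\to\infty$ with $L/\ln\ln n\to\infty$ and $L/n\to0$, then

$$\ell_{\rm U}(p)=nh(p)-(1+o(1))\Delta,\qquad\ell^*(p)=nh(p)-(1+o(1))\Delta.$$

Prior knowledge of the behaviour therefore improves neither the rate nor the leading finite-size term. The range of errors includes every inverse polynomial in $n$.

### C. Size of the correction

Let $g(\theta)$ be the binary entropy of $\cos^2(\theta/2)$. Write $\mathsf Z,\mathsf X$ for Pauli operators and $\Phi=(|00\rangle+|11\rangle)/\sqrt2$. The *Tsirelson behaviour* is obtained from $\Phi$ with uniform inputs and

$$A_0=\mathsf Z,\qquad A_1=\mathsf X,\qquad B_{0,1}=(\mathsf Z\pm\mathsf X)/\sqrt2.$$

The *lossy behaviour* adds a third setting $A_2$, which with probability $1/2$ measures $\mathsf Z$ and otherwise outputs $+1$. Its six input pairs are equally likely. Neither behaviour has a zero entry.

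**Theorem 3.** The following hold as $\kappa\to0$.

(a) If $p$ has no zero entry and $h(p)>0$, then $\varphi_p(\kappa)\ge\sqrt\kappa/K_p$. If $p$ is in the relative interior of the quantum set, then $\varphi_p(\kappa)\le K_p\sqrt\kappa$.

(b) The Tsirelson behaviour has $h(p)=\ln2+g(\pi/4)$ and $\varphi_p(\kappa)=(1+o(1))\sqrt{\kappa/2}\,\ln(1/\kappa)$.

(c) The lossy behaviour has $h(p)=\ln2+\frac56g(\pi/4)$ and $\varphi_p(\kappa)\ge\kappa^{1/4}/K$.

The proof is in Appendix D. In the regime of the corollary, the optimal yield at the Tsirelson point is thus

$$n\big[\ln2+g(\pi/4)\big]-(1+o(1))\sqrt{nL/2}\,\ln(n/L),$$

and our protocol attains it. The rate is about $1.60$ bits per round. The guessing probability used in [4] cannot certify more than $\log_2[8/(2+\sqrt2)]\approx1.23$ bits per round from the same data.

For the lossy behaviour, *every* sound protocol satisfies

$$\ell\le nh(p)-n^{3/4}L^{1/4}/K$$

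whenever $K\le L\le n/K$, and in particular at fixed small error. This is consistent with the $O(\sqrt n)$ term of entropy accumulation, whose constant depends on the certificate. It shows that no fixed certificate reaches $h(p)$ at this point, and that no other method can restore the square-root law.

## IV. Conclusion and future works

We have shown that the certificate of a Bell experiment can be fitted to the whole record, securely against quantum side information. The resulting protocol has the optimal rate and, under the conditions of the corollary, the optimal leading correction.

We did not optimise the constants. At $n=10^8$ and $\epsilon=10^{-6}$, the penalty $T$ is much larger than $L$, so we claim no numerical gain there over a well calibrated certificate. Reducing $T$ and computing $\Gamma_\lambda$ efficiently are the main practical tasks.

Three theoretical questions also remain. The first is whether the $\ln\ln n$ term can be removed on the boundary of the quantum set. The second is which exponents can occur in Theorem 3, since (c) is only a lower bound. The third is whether the input distribution, which we kept fixed, can be adapted with the same guarantee.

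## Appendix A: Proof of Lemma 1

(a) Mixing strategies, with a classical flag held by all three parties, mixes their laws. Since $\rho_w\le\rho_E$,

$$\mathbb E_\nu[e^{-s};w]=\pi(z)\operatorname{Tr}[\rho_w^2\rho_E^{-1}]\le p_\nu(w),\qquad\mathbb E_\nu[e^{s};w]\le\pi(z).$$

Summing over $w$ bounds $\mathbb E_\nu e^{|s|}$. Also $\mathbb E_\nu[e^{-s}|w]\le1$ and $\mathbb E_\nu[e^s|w]\le1/p_\nu(w)$, and Jensen's inequality gives the other claims.

(b) Expand $\ln(\mu/\mu^\sharp)$ and average it under $\mu$.

(c) Joint convexity follows from (a) and the joint convexity of $D$.

We will use the inequality $\mathbb E_\mu f\le D(\mu\|N)+\ln\mathbb E_Ne^f$. If $\mathbb E_Ne^{|s|/2}\le K$, then $\ln\mathbb E_Ne^{t(s-\mathbb E_Ns)}\le Kt^2$ for $|t|\le1/4$. Taking $t=\pm\sqrt\kappa/4$ gives

$$|\mathbb E_\mu s-\mathbb E_Ns|\le K\sqrt\kappa\quad\text{if }D(\mu\|N)\le\kappa\le1.\tag{7}$$

Every feasible pair in (1) has $D(p\|p_\nu)\le\kappa$. Conversely, if $D(p\|p_\nu)\le\kappa$, then $\mu=(p/p_\nu)N_\nu$ is feasible. So (7) gives $|G-h_\kappa|\le K\sqrt\kappa$, and hence $\varphi_p(0^+)=0$.

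Finally, the choice $f=-s$ gives $G\ge-\kappa$, while $h\le\ln|\mathcal C|$. ∎

## Appendix B: Proof of Theorem 1

We use the elementary inequality

$$e^{-x}-1+x\ge\frac{x^2}{2+\max(x,0)}.\tag{8}$$

The key step applies Robbins's method of mixtures [18] to the strategies of Lemma 2. It mixes over deviations from their own average, rather than over certificates, and this is what avoids a $\ln n$ penalty.

**Lemma 3.** Let $\beta=1/\lambda_{k+1}$. Let each $\nu_i$ depend only on $w^{i-1}$, and write $a_i=a_{\nu_i,1/\beta}$. Then

$$\sum_{w^n}\Big(\prod_ia_i(w_i)\Big)\exp\big[\beta n\Gamma_{\lambda_k}(q)-T(q)\big]\le1.$$

*Proof.* For each record, let $\bar\nu$ be the uniform mixture of $\nu_1,\dots,\nu_n$. Write $\bar a=\frac1n\sum_ia_i$, $\bar p=p_{\bar\nu}$ and $n_w=nq(w)$.

Fix $\theta\in[-\infty,\infty)^d$, and let $X_i=\sum_wa_i(w)e^{\theta_w}$. Since $X_ie^{1-X_i}\le1$, summing over $w_n$, then $w_{n-1}$, and so on, gives

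$$\sum_{w^n}\Big(\prod_ia_i(w_i)\Big)\exp\Big[n+\sum_w\big(n_w\theta_w-n\bar a(w)e^{\theta_w}\big)\Big]\le1,\tag{9}$$

with $0\cdot(-\infty)=0$. For a record of non-zero weight, the exponent is maximised at $\theta^*_w=\ln[q(w)/\bar a(w)]$, where it equals $nD(q\|\bar a)$.

We average (9) over $\theta$ with a product measure. In each coordinate, we put mass $1/4$ at $-\infty$, and mass $(j+2)^{-2}(|r|+2)^{-2}$ at $r2^j/\sqrt n$ for all integers $j\ge0$ and $r$. The total mass is less than one.

For each record we keep a single term of this average. If $n_w=0$, take $\theta_w=-\infty$. Otherwise, define $j$ by $4^{-j-1}<q(w)\le4^{-j}$, and round $\theta_w^*$ down to a multiple $r2^j/\sqrt n$. The step lies between $1/(2\sqrt{n_w})$ and $1/\sqrt{n_w}$. A rounding error $u\le0$ therefore costs $n_w(e^u-1-u)\le1/2$ in the exponent. Moreover,

$$j\le-\ln q(w),\qquad|r|\le2|\theta_w^*|\sqrt{n_w}+1.$$

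To bound $r$, let $Y=nD(q\|\bar p)$ and $x=\ln[q(w)/\bar p(w)]$. We have $Y\ge n_w(e^{-x}-1+x)$. With $y=|x|\sqrt{n_w}\ge|x|$, inequality (8) gives $Y\ge y^2/(2+y)\ge y-2$.

By Lemma 1(a), $|\theta_w^*|\le2|x|+\beta\ln[1/q(w)]$. Since $\sqrt q\ln(1/q)\le1$ and $\beta\sqrt n\le L$, we obtain $|r|+2\le4Y+13L$.

Thus (9) remains true with its exponent replaced by

$$nD(q\|\bar a)-\frac d2-2d\ln(4Y+13L)-2\sum_{q(w)>0}\ln\big(2-\ln q(w)\big).\tag{10}$$

Now apply (3) at $\lambda_{k+1}$ to $\bar\nu$, with $\mu=\mu^\sharp$. As $nD(\mu\|N_{\bar\nu})\ge Y$,

$$nD(q\|\bar a)\ge\beta n\Gamma_{\lambda_k}(q)+\Big(1-\frac{\lambda_k}{\lambda_{k+1}}\Big)Y\ge\beta n\Gamma_{\lambda_k}(q)+\frac Y{2L}.$$

On the other hand, $2d\ln(4Y+13L)\le2d\ln(16dL+13L)+Y/(2L)$. The terms in $Y$ cancel. Since $29e^{1/4}<40$, expression (10) is at least $\beta n\Gamma_{\lambda_k}(q)-T(q)$. ∎

*Proof of Theorem 1.* Sort the records with $m\ge1$ by the value of $m$ and by the first index $k$ that maximises $\ell_k$. By the triangle inequality, the total error is at most the sum of the errors of these classes.

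Fix $k$, and apply (4) to each of its classes with $\beta=1/\lambda_{k+1}$. There are at most $nd$ values of $m$. By concavity of $x^{1/\alpha}$, averaging over $z^n$ and summing over $m$ gives at most

$$\Big[(nd)^\beta\sum_{w^n}\pi(z^n)Q(w^n)e^{\beta\ell_k}\Big]^{1/\alpha}.$$

By (5),

$$\beta\ell_k\le\beta n\Gamma_{\lambda_k}(q)-T(q)-\alpha\big[L+2\ln(k+2)\big]-\beta\ln(nd).$$

Lemmas 2 and 3 then bound the error for this $k$ by $\epsilon/(k+2)^2$. The sum over $k$ is less than $\epsilon$. ∎

## Appendix C: Proof of Theorem 2

Both directions use the same saddle point.

**Lemma 4.** Let $p$ be quantum and $\kappa>0$. There are a number $\lambda\in[\lambda_0,\lambda_0+\varphi_p(\kappa)/\kappa]$ and a positive function $F$ on the support of $p$ with the following properties.

(a) $\Gamma_\lambda(q)\ge\lambda\sum q\ln F$ for every $q$ on that support, and $\lambda\sum p\ln F\ge G(p,\kappa)+(\lambda-\lambda_0)\kappa$.

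(b) $\sum p\,(\ln F)^2\le K(\kappa+\lambda^{-2})$.

(c) There are strategies $\nu_r$ and laws $\mu_r=F_r(w)e^{-s/\lambda}N_{\nu_r}$ with marginal $p$, such that $F_r\to F$, $\mathbb E_{\mu_r}s^2\le K$, and

$$\limsup_r D(\mu_r\|N_{\nu_r})\le\kappa,\qquad\limsup_r\mathbb E_{\mu_r}s\le G(p,\kappa)+\lambda_0\kappa.$$

*Proof.* Let $V(\kappa)$ be the infimum of $\mathbb E_\mu s+\lambda_0D(\mu\|N_\nu)$ over the feasible set of (1). It is convex and non-increasing, and $G\le V\le G+\lambda_0\kappa$. Let $-\xi\le0$ be a subgradient of $V$ at $\kappa$, and put $\lambda=\lambda_0+\xi$. Then $\xi\kappa\le V(0^+)-V(\kappa)\le\varphi_p(\kappa)$.

By the subgradient inequality, every pair $(\mu,\nu)$ with marginal $p$ satisfies

$$\mathbb E_\mu s+\lambda D(\mu\|N_\nu)\ge V(\kappa)+\xi\kappa.$$

A minimising sequence $(\mu_r',\nu_r)$ for $V(\kappa)$ approaches equality. Hence $\Gamma_\lambda(p)=V(\kappa)+\xi\kappa$.

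Pass to a subsequence with $a_{\nu_r,\lambda}\to a^*$ and $p_{\nu_r}\to p^*$, so that $D(p\|p^*)\le\kappa$. Set $F_r=p/a_{\nu_r,\lambda}$ and $F=p/a^*$, and define $\mu_r$ as in (c). By (3), $D(\mu_r'\|\mu_r)\to0$, and $a^*$ minimises $D(p\|\cdot)$ over the closure of the convex set $\{a_{\nu,\lambda}\}_\nu$.

(a) Differentiating from $a^*$ towards $a_{\nu,\lambda}$ gives $\sum Fa_{\nu,\lambda}\le1$. Jensen's inequality then gives $D(q\|a_{\nu,\lambda})\ge\sum q\ln F$. Also $\lambda\sum p\ln F=\Gamma_\lambda(p)\ge G(p,\kappa)+\xi\kappa$.

(b) Applying $\sum Fa_{\nu,\lambda}\le1$ to strategies with constant outputs shows that $F(w)\le1/\pi(z)$. Let $x=\ln(p/p^*)$. By Lemma 1(a),

$$x\le\ln F\le K,\qquad|\ln F|\le2|x|+\lambda^{-1}\ln(1/p).$$

Since $\sum p\,(e^{-x}-1+x)\le\kappa$, inequality (8) gives $\sum px^2\le K\kappa$. Finally, $\sum p\ln^2p\le d$.

(c) For large $r$ we have $F_r\le K$. As $\lambda\ge2$, Lemma 1(a) gives $\mathbb E_{\mu_r}e^{|s|/2}\le K$. By (7), the means of $s$ under $\mu_r$ and $\mu_r'$ differ by $o(1)$. By (3), so do their divergences from $N_{\nu_r}$. The claimed limits hold for $\mu_r'$, hence for $\mu_r$. ∎

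### 1. Lower bound on the yield

Apply Lemma 4 with $n\kappa=L_+:=L+K_1(\sqrt L+\ln\ln n)$, for a large constant $K_1$. By (a), (b) and Chebyshev's inequality, with probability at least $1-\delta/2$,

$$n\Gamma_\lambda(q)\ge nG(p,\kappa)+(\lambda-\lambda_0)L_+-K\lambda\sqrt{L_+}-K\sqrt n.$$

Let $k$ be the least index with $\lambda_k\ge\lambda$. Lemma 1(c) gives $\lambda\le nd\lambda_0$, so $k$ lies in the range of step (ii). We have $\Gamma_{\lambda_k}\ge\Gamma_\lambda$ and $\lambda_{k+1}\le(1+3/L)\lambda$.

Non-zero frequencies are at least $1/n$, so $T':=T(q)+2\ln(k+2)\le K(\ln L+\ln\ln n)$. Substituting in (5),

$$\ell_k\ge nG(p,\kappa)+\lambda\Big[L_+-K\sqrt{L_+}-\big(1+\tfrac3L\big)(L+T')\Big]-\lambda_0L_+-K\sqrt n-L-T'.$$

The bracket is non-negative when $K_1$ is large enough. The terms after it are at most $K\eta\sqrt{nL}+KL$ in size. Concavity gives $n\varphi_p(L_+/n)\le(L_+/L)\Delta\le(1+K\eta)\Delta$. Step (iii) costs at most $\ln2$, because $G\le\ln|\mathcal C|$. This proves the lower bound in (6) for $\ell_{\rm U}$. By Theorem 1, $\ell^*\ge\ell_{\rm U}$.

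Suppose now that $p$ is in the relative interior. It then has no zero entry, so $q\ge p/2$ with probability at least $1-\delta/2$ once $n\ge K_p$. Theorem 3(a) gives $\lambda\le K_p\lambda_0L^{1/4}$, hence $k\le K_pL\ln L$. Thus $T'\le K_p\ln L$, and the same argument works without the $\ln\ln n$ term.

### 2. Upper bound for all protocols

Take any $\epsilon$-sound protocol with yield $m\ln2$. We may assume $m\ge1$, since otherwise the bound follows from $G\ge-\kappa$. Say that the protocol *accepts* when it outputs at least $m$ bits. Keeping the first $m$ bits in that case, and nothing otherwise, preserves soundness.

Let the adversary repeat a strategy $\nu$ independently, and put $S=\sum_is_i$. We claim that, averaging over the seed,

$$N_\nu^{\otimes n}\big[\text{accept},\ S\le m\ln2-L\big]\le2\epsilon.\tag{11}$$

To prove this, we adapt the hypothesis test of Li [19]. Let $\sigma=\rho_E^{\otimes n}$ and $b=\epsilon2^m$, and fix the inputs, the seed and an output string $o$.

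List the eigenpairs $(t_l,u_l)$ of all the operators $\rho_{w^n}$ whose records are accepted with output $o$, in order of increasing $t_l$. Let $P_l$ project onto the eigenspaces of $\sigma$ with eigenvalue at most $bt_l$. Let $\Pi_o$ project onto the span of the vectors $P_lu_l$. Since this span contains $P_lu_l$,

$$\langle u_l|\Pi_o|u_l\rangle\ge\langle u_l|P_l|u_l\rangle.$$

The ranges of the $P_l$ are nested, so the Gram–Schmidt vector produced at step $l$ lies in the range of $P_l$. Hence $\operatorname{Tr}[\sigma\Pi_o]\le b\sum_lt_l$. Neither fact requires the $u_l$ to be orthogonal.

Consider the test that applies $\Pi_o$ to $E$ when the protocol accepts with output $o$. In the real state, it succeeds with probability at least the left-hand side of (11). In the ideal state, it succeeds with probability at most $2^{-m}\sum_o\operatorname{Tr}[\sigma\Pi_o]\le2^{-m}b=\epsilon$. Soundness now gives (11).

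Next apply Lemma 4 with $n\kappa=L_-:=L-K_2L^{3/4}$, which is positive for large $L$. Fix a large $r$. Under $\mu_r^{\otimes n}$ the record is i.i.d. with law $p$, so the protocol accepts with probability at least $1-\delta$.

By Chebyshev's inequality and $\sqrt n/\lambda\le L^{3/4}$, there is an event $\mathcal A$ of $\mu_r^{\otimes n}$-probability at least $(1-\delta)/2$ on which:

- the protocol accepts;
- $S$ is within $K\sqrt n$ of its mean;
- $\sum_i\ln F_r(w_i)$ is within $KL^{3/4}$ of its mean.

The log-likelihood ratio of $\mu_r^{\otimes n}$ to $N_{\nu_r}^{\otimes n}$ is $\sum_i\ln F_r(w_i)-S/\lambda$. Its mean is at most $L_-+1$, so on $\mathcal A$ it is at most $L_-+KL^{3/4}$. For $K_2$ large enough,

$$N_{\nu_r}^{\otimes n}(\mathcal A)\ge\tfrac{1-\delta}2\,e^{-L_--KL^{3/4}}>2\epsilon.$$

By (11), some point of $\mathcal A$ has $S>m\ln2-L$. Lemma 4(c) then gives

$$m\ln2\le nG(p,L_-/n)+(\lambda_0+1)L+K\sqrt n.$$

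Concavity gives $n\varphi_p(L_-/n)\ge(L_-/L)\Delta$. This proves the upper bound in (6) with $\eta=L^{-1/4}$. ∎

## Appendix D: Proof of Theorem 3

### 1. General behaviours

Let $\nu_0$ output a uniform $c$ known to the adversary. It has $s=0$ and behaviour $u(w)=\pi(z)/|\mathcal C|$. For small $t>0$, the distribution $p'=(p-tu)/(1-t)$ satisfies $D(p'\|p)\le K_pt^2$.

Choose $\nu_r$ with $p_{\nu_r}\to p$ and $H_{\nu_r}\to h(p)$. The law

$$\mu=(1-t)\,(p'/p_{\nu_r})\,N_{\nu_r}+tN_{\nu_0}$$

has marginal $p$. For large $r$, its divergence from $(1-t)N_{\nu_r}+tN_{\nu_0}$ is at most $2K_pt^2$. Since $\mathbb E_{\nu_r}[s|w]\ge0$,

$$\mathbb E_\mu s=\sum_w(p-tu)(w)\,\mathbb E_{\nu_r}[s|w]\le(1-t\min u)\,h(p)+o(1).$$

Thus $\varphi_p(2K_pt^2)\ge t\,h(p)\min u$, which is the lower bound in (a).

For the upper bound, $h$ is convex by Lemma 1(c), so it has a subgradient at each relative interior point. Therefore $H_\nu\ge h(p_\nu)\ge h(p)-K_p\|p_\nu-p\|_1$. Pinsker's inequality and Lemma 1(c) complete the proof of (a).

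### 2. The Tsirelson behaviour

Let $H_T=\ln2+g(\pi/4)$. We first show that every strategy with Clauser–Horne–Shimony–Holt (CHSH) value $2\sqrt2-t$ satisfies

$$H_\nu\ge H_T-\frac t{2\sqrt2}\ln\frac1t-Kt.\tag{12}$$

The right-hand side is convex in $t$. By the standard reduction through Jordan's lemma [20], it is therefore enough to treat a two-qubit state $\varrho$, purified by $E$, with rank-one projective measurements. In that case $H_\nu=H(C|Z)-H(\varrho)$. We may assume that $t$ is small, by enlarging $K$.

The CHSH operator has eigenvalues $\pm2\sqrt{1\pm\sin\theta_A\sin\theta_B}$, where $\theta_A$ and $\theta_B$ are the Bloch angles between each device's two observables. Both angles must be $\pi/2+O(\sqrt t)$, so the gap below the largest eigenvalue is $2\sqrt2-O(\sqrt t)$. The weight of $\varrho$ outside the top eigenvector is then at most $(1+O(\sqrt t))\,t/(2\sqrt2)$. Hence

$$H(\varrho)\le\frac t{2\sqrt2}\ln\frac1t+O(t).$$

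The same facts show that $p_\nu-p=O(\sqrt t)$. The function $H(C|Z)$ is smooth at $p$. Its gradient there is proportional to the CHSH expression, because $p$ takes one value on winning outcomes and another on losing ones. So $H(C|Z)=H_T+O(t)$, and (12) follows.

Under $p$, the indicator of winning the CHSH game has variance $1/8$. A deficit $t$ lowers its mean by $t/8$. Hence $D(p\|p_\nu)\le\kappa$ implies $t\le(4+o(1))\sqrt\kappa$, and (12) gives

$$h_\kappa(p)\ge H_T-(1+o(1))\sqrt{\kappa/2}\,\ln(1/\kappa).$$

For a matching attack, keep the ideal measurements. Mix $\Phi$ with weight $x/2$ of each of the two Bell states annihilated by the CHSH operator, and let $E$ purify the result. This multiplies all correlators by $1-x$ and leaves the marginals uniform. We obtain

$$D(p\|p_\nu)=(1+o(1))\,x^2/2,\qquad H_\nu=H_T-x\ln(1/x)+O(x).$$

Taking $x=(1-o(1))\sqrt{2\kappa}$ and applying Lemma 1(c) proves (b).

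### 3. The lossy behaviour

We first bound $h(p)$ from below. Consider strategies with $p_\nu\to p$, purified and with projective measurements. By (12), the four CHSH input pairs have average entropy at least $H_T-o(1)$.

Robust self-testing of the CHSH inequality [21] states that, up to local isometries and errors $o(1)$ in norm, the state is $\Phi\otimes\zeta$ and $B_0,B_1$ act on it as the ideal observables. Here $\zeta$ is a state of $E$ and of the remaining systems of the devices.

Let $M$ be the operator for the outcome $A_2=-1$. The statistics give $\langle M\rangle\to1/4$ and $\langle M\otimes\mathsf Z\rangle\to-1/4$, where $\mathsf Z$ acts on the second device. Adding these shows that $\|M(|0\rangle\otimes\zeta)\|\to0$, where $|0\rangle$ is a state of the first device's qubit.

Replacing $M$ by $|1\rangle\langle1|\otimes J$, with $J=\langle1|M|1\rangle$, thus changes the adversary's conditional operators by $o(1)$ in trace norm. The conditional entropy changes by $o(1)$ as well, by dimension-independent continuity [22]. Moreover, $\langle J\rangle\to1/2$.

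The new measurement performs $\{J,1-J\}$ on $\zeta$, then measures $\mathsf Z$ on the first outcome and outputs $+1$ on the second. Revealing that outcome to the adversary can only lower the entropy. Each of the two input pairs involving $A_2$ therefore has entropy at least $\ln2+\frac12g(\pi/4)-o(1)$. Altogether, $h(p)\ge\ln2+\frac56g(\pi/4)$.

Now consider the following attack. It uses $\Phi$, the ideal $A_0,A_1$, and $B_{0,1}=\cos\theta\,\mathsf Z\pm\sin\theta\,\mathsf X$. The adversary chooses one of two branches with equal probability.

- In the first, $\theta=\pi/4+t$ and $A_2=+1$.
- In the second, $\theta=\pi/4-t$. With probability $v=1/(\cos t+\sin t)$, the setting $A_2$ measures $\mathsf Z$. Otherwise it outputs a uniform bit. The adversary knows which case occurs, and knows this bit.

All marginals are unchanged. So are the correlators of $A_2$, because $v\cos(\pi/4-t)=\cos(\pi/4)$. The four other correlators are multiplied by $\cos t$. As $p$ has no zero entry, $D(p\|p_\nu)=O(t^4)$. The entropy, however, changes at first order:

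$$H_\nu=\ln2+\tfrac13\big[g(\tfrac\pi4+t)+g(\tfrac\pi4-t)\big]+\tfrac v6\,g(\tfrac\pi4-t)$$

$$=\ln2+\tfrac56g(\tfrac\pi4)-\tfrac t6\big[g(\tfrac\pi4)+g'(\tfrac\pi4)\big]+O(t^2).$$

At $t=0$, this attains the lower bound on $h(p)$. Both $g(\pi/4)$ and $g'(\pi/4)$ are positive, so taking $t$ of order $\kappa^{1/4}$ gives $h_\kappa(p)\le h(p)-\kappa^{1/4}/K$. Lemma 1(c) then proves (c). ∎
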